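\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\dP}{d_{\mathrm{Pr}}}
\newcommand{\dG}{d_{\mathrm{GPr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Bernstein polynomials on metric measure spaces]{Bernstein polynomials on metric measure spaces\\[1mm]
(A short proof that the Gromov-weak topology is Polish)}
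\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Greven, Pfaffelhuber and Winter that the Gromov-weak topology on metric measure spaces is Polish and is generated by the Gromov-Prohorov metric. The proof imitates Bernstein's proof of the Weierstrass theorem. Averaging a bounded Lipschitz function over finite samples gives a polynomial, and the error is controlled by a second polynomial, the truncated mean distance from a sampled point to its nearest neighbour. No compactness criterion is needed.

The same estimate yields the characterizations of pre-compactness and tightness. As an example we recover the criterion for the existence of the $\Lambda$-coalescent measure tree.
\end{abstract}

\maketitle

\section{Introduction and Motivation}\label{S:intro}

A large random tree or genealogy is often most easily studied through the distances between a few randomly chosen points. Aldous \cite{Ald93} built his theory of continuum random trees on this idea, and Gromov \cite[Chapter~$3\frac12$]{Gro99} showed that the law of such distances determines a metric measure space. Greven, Pfaffelhuber and Winter \cite{GPW09} called convergence of these laws \emph{Gromov-weak} convergence. Their main result is that it defines a Polish topology, generated by the \emph{Gromov-Prohorov metric}.

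The hard part is to pass from convergence of sampled distances to convergence in the metric. In \cite{GPW09} this is done by compactness. Moment measures give convergence of the random distance distributions, and this controls a modulus of mass distribution. Separated nets, Gromov-Hausdorff pre-compactness and a diagonal argument then produce a convergent subsequence, whose limit is identified by Gromov's reconstruction theorem. Janson \cite{Jan20} gives a shorter account along the same route, quoting from \cite{Gro99} both the criterion which produces the limit and the reconstruction theorem.

The purpose of this paper is to replace this route by one inequality. Let $\Theta_j(\X)$ be the mean distance, truncated at $1$, from a random point of $\X$ to the nearest of $j$ further random points. It is a \emph{polynomial}, that is, the mean of a bounded continuous function of sampled distances, and it tends to $0$ as $j\to\infty$. We show that the space $\hat\X_k$ formed by $k$ random points of $\X$ satisfies
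\begin{equation}\label{e:intro}
 \E\big[\dG(\X,\hat\X_{k})\big]\le 3\sqrt{\Theta_j(\X)}+\sqrt{j/k}.
\end{equation}
What matters is that the right hand side is Gromov-weakly continuous. If $f$ is bounded and $1$-Lipschitz for $\dG$, then $\X\mapsto\E[f(\hat\X_k)]$ is a polynomial, and \eqref{e:intro} bounds its distance to $f$.
\begin{itemize}
\item Taking for $f$ the distance to a fixed space shows that Gromov-Prohorov balls are Gromov-weakly open. This is the hard part of the main theorem (Theorem~\ref{T:main}).
\item Samples of fixed size and bounded diameter form a compact set. Hence \eqref{e:intro} also gives the criteria of \cite{GPW09} for pre-compactness and tightness (Theorems~\ref{T:compact} and~\ref{T:tight}).
\item The criterion for the $\Lambda$-coalescent measure tree follows in a few lines (Theorem~\ref{T:Lambda}).
\end{itemize}

These theorems are due to \cite{GPW09}; our contribution is the proof. Several of its ingredients are borrowed. The condition that $\Theta_j$ be small is Aldous's \emph{leaf-tightness} \cite{Ald93}; see also \cite[Appendix~B]{BK24}. Estimating an empirical measure on the cells of a partition is classical \cite{Dud69}. The gluing in Section~\ref{S:metric} is standard (compare \cite[Section~5]{GPW09}), and the proof of the reconstruction theorem included there is essentially Vershik's \cite{Ver04}. Sampling lemmas play a similar role for dense graph limits \cite{BCLSV08}.

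The closest earlier arguments are those of Gadgil and Krishnapur \cite{GK11} and of Xu and Wu \cite[Theorem~4.2]{XW26}. They compare two fixed compact spaces through their samples, up to the sampling errors of the two spaces. To identify the topology one needs to control this error on a whole Gromov-weak neighbourhood. The step we add is to bound it by a polynomial, which gives that control automatically.

\subsection*{Outline}
The results are stated in Sections~\ref{S:mms} and~\ref{S:random} and applied to the $\Lambda$-coalescent in Section~\ref{S:example}. Sections~\ref{S:metric} to~\ref{S:coincide} contain the whole proof of Theorem~\ref{T:main}, using only textbook facts on weak convergence. Section~\ref{S:tight} deduces the statements on compactness and tightness.

\section{Metric measure spaces}\label{S:mms}

Let $(Z,r)$ be a complete and separable metric space. We write $\CM_1(Z)$ for its Borel probability measures, $\Rightarrow$ for weak convergence, and $B_\eps(x)$ and $F^\eps$ for the open $\eps$-neighbourhoods of a point $x$ and a set $F$. The Prohorov distance is
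\[
 \dP(\mu,\lambda):=\inf\big\{\eps>0:\ \mu(F)\le\lambda(F^\eps)+\eps\text{ for all closed }F\big\}\le1 .
\]
It is a complete metric for weak convergence, and it does not change if $Z$ is embedded isometrically in a larger space. We also use that $\mu_n\Rightarrow\mu$ implies $\mu_n^{\otimes m}\Rightarrow\mu^{\otimes m}$, and that weak convergence on a countable product is convergence of the finite-dimensional marginals. See \cite[Chapter~3]{EK86} for all of this.

\begin{definition}[Metric measure space]
A \emph{metric measure space} is a triple $\X=(X,r,\mu)$ with $(X,r)$ complete and separable and $\mu\in\CM_1(X)$. Two triples are identified if there is a measure-preserving isometry between the supports of their measures. The set of equivalence classes is denoted by $\M$.
\end{definition}

Given $\X$, we let $x_0,x_1,\dots$ be independent points with law $\mu$, and write $\mathbf P$ and $\E$ for probability and expectation with respect to them.

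\begin{definition}[Polynomials and the Gromov-weak topology]
The \emph{distance matrix distribution} $\nu^\X$ is the law of $(r(x_i,x_l))_{1\le i<l<\infty}$. A \emph{polynomial} is a function on $\M$ of the form
\[
 \Phi(\X)=\E\big[\phi\big((r(x_i,x_l))_{1\le i<l\le m}\big)\big],
\]
where $m\in\N$ and $\phi:[0,\infty)^{\binom m2}\to\R$ is bounded and continuous. The \emph{Gromov-weak topology} is the coarsest one in which all polynomials are continuous.
\end{definition}

\begin{definition}[Gromov-Prohorov distance]\label{D:GP}
For $\X,\Y\in\M$ put
\[
 \dG(\X,\Y):=\inf\big\{\dP(\mu,\lambda):\ \X=(Z,r,\mu),\ \Y=(Z,r,\lambda)\big\},
\]
where the infimum runs over all representatives on a common complete and separable space $(Z,r)$.
\end{definition}

The main theorem combines Theorems~1 and~5 and Proposition~5.6 of \cite{GPW09}.

\begin{theorem}\label{T:main}
The distance $\dG$ is a complete and separable metric on $\M$, and it generates the Gromov-weak topology. In particular this topology is Polish, and for $\X,\X_1,\X_2,\ldots\in\M$ the following are equivalent:
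\begin{itemize}
\item[(a)] $\dG(\X_n,\X)\to0$;
\item[(b)] $\nu^{\X_n}\Rightarrow\nu^\X$;
\item[(c)] $\Phi(\X_n)\to\Phi(\X)$ for every polynomial $\Phi$.
\end{itemize}
\end{theorem}

Of the next three quantities, the first two come from \cite{GPW09} and are needed only to state the compactness criteria. The third drives the proofs.

\begin{definition}[Distances and mass distribution]
The \emph{distance distribution} $w_\X$ is the law of $r(x_0,x_1)$. For $\delta>0$ the \emph{modulus of mass distribution} is
\[
 v_\delta(\X):=\inf\big\{\eps>0:\ \mu\{x:\mu(B_\eps(x))\le\delta\}\le\eps\big\}.
\]
For $j\in\N$ the \emph{nearest neighbour polynomial} is
\[
 \Theta_j(\X):=\E\Big[1\wedge\min_{1\le i\le j}r(x_0,x_i)\Big].
\]
\end{definition}

\begin{theorem}[Pre-compactness]\label{T:compact}
A set $\Gamma\subseteq\M$ is pre-compact if and only if $\{w_\X:\X\in\Gamma\}$ is tight and $\inf_{\delta>0}\sup_{\X\in\Gamma}v_\delta(\X)=0$.
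\end{theorem}

\section{Distributions of random metric measure spaces}\label{S:random}

For $\PP\in\CM_1(\M)$ we denote integration with respect to $\PP$ by $\PP[\,\cdot\,]$. Thus $\PP[w_\X]$ and $\PP[\nu^\X]$ are the averaged laws of the sampled distances.

\begin{theorem}[Tightness]\label{T:tight}
A set $\mathbf A\subseteq\CM_1(\M)$ is tight if and only if
\begin{itemize}
\item[(i)] $\{\PP[w_\X]:\PP\in\mathbf A\}$ is tight, and
\item[(ii)] $\inf_{\delta>0}\sup_{\PP\in\mathbf A}\PP[v_\delta]=0$.
\end{itemize}
Moreover, {\rm(ii)} is equivalent to
\begin{itemize}
\item[(ii$'$)] $\sup_{\PP\in\mathbf A}\PP[\Theta_j]\to0$ as $j\to\infty$.
\end{itemize}
\end{theorem}

\begin{cor}[Convergence in distribution]\label{C:conv}
Let $\PP_1,\PP_2,\ldots\in\CM_1(\M)$.
\begin{itemize}
\item[(i)] For $\PP\in\CM_1(\M)$, we have $\PP_n\Rightarrow\PP$ if and only if $\PP_n[\Phi]\to\PP[\Phi]$ for every polynomial $\Phi$.
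\item[(ii)] Suppose that $\PP_n[\nu^\X]\Rightarrow\nu$ for some law $\nu$ of an array $(r_{il})_{1\le i<l}$. Then $(\PP_n)$ converges weakly if and only if $\inf_{l\ge2}r_{1l}=0$ holds $\nu$-almost surely.
\end{itemize}
\end{cor}

Part (i) is proved in \cite{GPW09} under a tightness assumption, which was removed in \cite{DGP11} and \cite{Loh13}. Part (ii) is a leaf-tightness criterion; compare \cite[Proposition~B.1]{BK24} for trees.

\section{Example: $\Lambda$-coalescent measure trees}\label{S:example}

Let $\Lambda$ be a finite non-zero measure on $[0,1]$. The $\Lambda$-coalescent $\xi$ is the exchangeable Markov process on partitions of $\N$ which starts from singletons and has the following dynamics: whenever its restriction to $\{1,\dots,n\}$ has $b$ blocks, any given $k\ge2$ of them merge at rate $\int x^{k-2}(1-x)^{b-k}\Lambda(\dd x)$. By Pitman \cite[Theorem~8]{Pit99}, the condition
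\begin{equation}\label{e:dust}
 \int_{[0,1]} x^{-1}\Lambda(\dd x)=\infty
\end{equation}
holds if and only if, for every $t>0$, almost surely $\{1\}$ is not a block of $\xi(t)$.

Let $r^\xi(i,l)$ be the time at which $i$ and $l$ merge. Let $\mathbb Q_n$ be the law of the space $\{1,\dots,n\}$ with the metric $r^\xi$ and the uniform measure.

\begin{theorem}[The $\Lambda$-coalescent measure tree]\label{T:Lambda}
The sequence $(\mathbb Q_n)$ converges weakly if and only if \eqref{e:dust} holds.
\end{theorem}

\begin{proof}
Any fixed number of uniform picks from $\{1,\dots,n\}$ are distinct with probability tending to $1$. By exchangeability, $\mathbb Q_n[\nu^\X]$ therefore converges to the law of $(r^\xi(i,l))_{i<l}$. Now $\inf_{l\ge2}r^\xi(1,l)=0$ says exactly that $\{1\}$ is not a block at any positive rational time. Apply Corollary~\ref{C:conv}(ii).
\end{proof}

\section{The Gromov-Prohorov distance is a complete metric}\label{S:metric}

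We begin with the routine half of Theorem~\ref{T:main}. It rests on two known facts, which we prove in full.

\begin{lemma}[Common embedding]\label{L:glue}
Let $\X_0,\X_1,\ldots$ be a finite or infinite sequence in $\M$. For $n\ge1$ let $0\le p(n)<n$ and $\eps_n>\dG(\X_{p(n)},\X_n)$. Then there are representatives $\X_n=(Z,r,\mu_n)$ on one space $(Z,r)$ such that $\dP(\mu_{p(n)},\mu_n)<\eps_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let two complete and separable spaces $A$ and $B$ contain isometric copies of a non-empty space $C$. Extend their metrics to $A\sqcup B$ by
\[
 r(a,b):=\inf_{c\in C}\big(r_A(a,c)+r_B(c,b)\big),\qquad a\in A,\ b\in B.
\]
This is a pseudo-metric. Up to symmetry, the only triangle inequality that is not immediate is $r_A(a,a')\le r(a,b)+r(a',b)$, and it holds because $r_A(c,c')=r_B(c,c')\le r_B(c,b)+r_B(c',b)$ for $c,c'\in C$. Identifying points at distance zero and completing \emph{glues} $A$ and $B$ along $C$.

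Suppose that $\mu_0,\dots,\mu_{n-1}$ have been constructed on a space $Z_{n-1}$. Represent $\X_{p(n)}$ and $\X_n$ by measures $\lambda$ and $\mu_n$ on a space $B$, with $\dP(\lambda,\mu_n)<\eps_n$. Glue $B$ to $Z_{n-1}$ along a measure-preserving isometry between the supports of $\lambda$ and $\mu_{p(n)}$. In the resulting space $Z_n\supseteq Z_{n-1}$ we have $\lambda=\mu_{p(n)}$. Finally let $Z$ be the completion of $\bigcup_nZ_n$.
\end{proof}

\begin{remark}
In \cite{GPW09} the whole spaces $X$ and $Y$, rather than the supports, are embedded in $Z$. This gives the same distance as Definition~\ref{D:GP}, since $X$ and $Y$ can be glued to $Z$ along the supports.
\end{remark}

\begin{lemma}[Reconstruction; Gromov, Vershik]\label{L:rec}
If $\nu^\X=\nu^\Y$, then $\X=\Y$.
\end{lemma}

\begin{proof}
Take representatives $(X,r_X,\mu_X)$ and $(Y,r_Y,\mu_Y)$ with full support. Call a sequence in $X$ \emph{equidistributed} if its empirical measures converge weakly to $\mu_X$. Almost every sequence has this property \cite[Theorem~11.4.1]{Dud02}. By inner regularity, there is a compact set of equidistributed sequences of $\mu_X^{\otimes\N}$-measure greater than $\frac12$. Their distance matrices form a compact set of $\nu^\X$-measure greater than $\frac12$. The same holds for $\Y$, so the two sets of matrices intersect.

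Hence some equidistributed sequences $(a_i)$ in $X$ and $(b_i)$ in $Y$ have the same distance matrix. Both are dense, so $a_i\mapsto b_i$ extends to an isometry of $X$ onto $Y$. It maps empirical measures to empirical measures, and therefore $\mu_X$ to $\mu_Y$.
\end{proof}

\begin{proposition}\label{P:complete}
The distance $\dG$ is a complete metric on $\M$, and every polynomial is $\dG$-continuous.
\end{proposition}

\begin{proof}
Symmetry and $\dG(\X,\X)=0$ are clear. Lemma~\ref{L:glue} for three spaces reduces the triangle inequality to that of $\dP$.

If $\dG(\X_0,\X_n)\to0$, the lemma with $p(n)=0$ gives representatives with $\mu_n\Rightarrow\mu_0$. Then $\mu_n^{\otimes m}\Rightarrow\mu_0^{\otimes m}$ for all $m$, so polynomials converge. In particular, if $\dG(\X,\Y)=0$, then all polynomials agree on $\X$ and $\Y$. Thus $\nu^\X=\nu^\Y$, and $\X=\Y$ by Lemma~\ref{L:rec}.

A Cauchy sequence has a subsequence with $\dG(\X_{n-1},\X_n)<2^{-n}$. The lemma with $p(n)=n-1$ represents it by a $\dP$-Cauchy sequence $(\mu_n)$ on one space $(Z,r)$. If $\mu$ is its limit, then $\dG(\X_n,(Z,r,\mu))\le\dP(\mu_n,\mu)\to0$.
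\end{proof}

\section{The distance from a space to its samples}\label{S:sample}

For $\X=(X,r,\mu)$ put $\hat\mu_k:=\frac1k\sum_{i=1}^k\delta_{x_i}$ and $\hat\X_k:=(X,r,\hat\mu_k)$. We first note that $\hat\X_k$ depends continuously on the sampled distances. View any $R\in[0,\infty)^{\binom k2}$ as a symmetric matrix with zero diagonal and rows $R_1,\dots,R_k$, and define
\[
 [R]:=\Big(\R^k,\ \|\cdot\|_\infty,\ \frac1k\sum_{i=1}^k\delta_{R_i}\Big)\in\M .
\]

\begin{lemma}[Finite spaces]\label{L:finite}
We have $\dG([R],[R'])\le\|R-R'\|_\infty$. If $R$ is the distance matrix of $x_1,\dots,x_k$, then $[R]=\hat\X_k$.
\end{lemma}

\begin{proof}
Moving each atom by at most $\|R-R'\|_\infty$ changes a measure by at most that much in $\dP$. For the second claim,
$\|R_i-R_l\|_\infty=\max_m|r(x_i,x_m)-r(x_l,x_m)|=r(x_i,x_l)$.
\end{proof}

Next consider the probability that $x_0$ has no neighbour within distance $\eps$,
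\begin{equation}\label{e:q}
 q_{j,\eps}:=\mathbf P\Big\{\min_{1\le i\le j}r(x_0,x_i)\ge\eps\Big\}
 =\int\mu(\dd x)\,\big(1-\mu(B_\eps(x))\big)^j .
\end{equation}
By the definition of $\Theta_j$,
\begin{equation}\label{e:markov}
 (\eps\wedge1)\,q_{j,\eps}\le\Theta_j(\X)\le\eps+q_{j,\eps}.
\end{equation}
Since $\mu(B_\eps(x))>0$ on the support of $\mu$, we have $q_{j,\eps}\to0$ as $j\to\infty$. Hence $\Theta_j(\X)\downarrow0$ for every $\X\in\M$.

\begin{proposition}[Sampling inequality]\label{P:sample}
For all $\X\in\M$ and $j,k\in\N$,
\[
 \E\big[\dG(\X,\hat\X_k)\big]\le3\sqrt{\Theta_j(\X)}+\sqrt{j/k}.
\]
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1]$. The number $q_{j,\eps}$ is the mean mass left uncovered by the $\eps$-balls around $j$ random points. So there are deterministic points $z_1,\dots,z_j$ such that
\[
 A_0:=X\setminus\bigcup_{i=1}^jB_\eps(z_i)\quad\text{satisfies}\quad \mu(A_0)\le q_{j,\eps}\le\Theta_j(\X)/\eps .
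\]
Split $X\setminus A_0$ into disjoint Borel sets $A_i\subseteq B_\eps(z_i)$, $1\le i\le j$, and put $S:=\sum_{i=1}^j|\mu(A_i)-\hat\mu_k(A_i)|$. If one of $A_1,\dots,A_j$ meets a closed set $F$, it lies in $F^{2\eps}$. Therefore $\mu(F)\le\hat\mu_k(F^{2\eps})+\mu(A_0)+S$, which gives
\[
 \dG(\X,\hat\X_k)\le\dP(\mu,\hat\mu_k)\le2\eps+\Theta_j(\X)/\eps+S .
\]
The variable $\hat\mu_k(A_i)$ has mean $\mu(A_i)$ and variance at most $\mu(A_i)/k$. By the Cauchy-Schwarz inequality, $\E[S]\le\sum_{i=1}^j\sqrt{\mu(A_i)/k}\le\sqrt{j/k}$. Now take $\eps=\sqrt{\Theta_j(\X)}$, or let $\eps\downarrow0$ if $\Theta_j(\X)=0$.
\end{proof}

\section{The two topologies coincide}\label{S:coincide}

From now on we take $k=j^3$, so that the bound in Proposition~\ref{P:sample} becomes
\[
 \eta_j:=3\sqrt{\Theta_j}+1/j .
\]
The functions $\eta_j$ are Gromov-weakly continuous and tend to $0$ pointwise.

Let $f:\M\to\R$ be bounded and $1$-Lipschitz for $\dG$. Its \emph{Bernstein polynomial} is
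\[
 \Phi_j^f(\X):=\E\big[f(\hat\X_{j^3})\big].
\]
By Lemma~\ref{L:finite} this is indeed a polynomial, with the bounded continuous test function $R\mapsto f([R])$. By Proposition~\ref{P:sample},
\begin{equation}\label{e:bern}
 |f-\Phi^f_j|\le\eta_j\qquad\text{on }\M .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:complete}, $\dG$ is a complete metric and Gromov-weakly open sets are $\dG$-open. By Proposition~\ref{P:sample} and Lemma~\ref{L:finite}, the countably many spaces $[R]$ with rational entries are dense.

It remains to show that $\dG$-balls are Gromov-weakly open. Fix $\X\in\M$ and let $f:=\dG(\X,\cdot\,)$. By \eqref{e:bern} we have $f\le\Phi_j^f+\eta_j\le f+2\eta_j$, and so
\[
 \{f<\eps\}=\bigcup_{j\in\N}\big\{\Phi_j^f+\eta_j<\eps\big\}.
\]
Every set on the right is Gromov-weakly open. Hence the topologies agree, and (a) is equivalent to (c). Finally, (c) is weak convergence of the finite-dimensional marginals of $\nu^{\X_n}$ to those of $\nu^\X$, which is (b).
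\end{proof}

\section{Compact sets and tightness}\label{S:tight}

The modulus of mass distribution can be compared directly with $\Theta_j$.

\begin{lemma}[Comparison]\label{L:compare}
For $\delta\in(0,1)$ the function $v_\delta$ is Borel measurable, and for all $j\in\N$,
\[
 (1-\delta)^j\,v_\delta^2\le\Theta_j\le2v_\delta+(1-\delta)^j .
\]
\end{lemma}

\begin{proof}
Put $m_\eps:=\mu\{x:\mu(B_\eps(x))\le\delta\}$. This is non-increasing in $\eps$. So $m_\eps>\eps$ for $\eps<v_\delta$ and $m_\eps\le\eps$ for $\eps>v_\delta$; also $v_\delta\le1$. By \eqref{e:q},
\[
 (1-\delta)^jm_\eps\le q_{j,\eps}\le m_\eps+(1-\delta)^j .
\]
Insert this in \eqref{e:markov}. Letting $\eps\uparrow v_\delta$ gives the lower bound (which is trivial if $v_\delta=0$), and letting $\eps\downarrow v_\delta$ gives the upper bound.

By the law of large numbers, $m_\eps$ is the $\nu^\X$-measure of the Borel set
\[
 \Big\{\limsup_{n\to\infty}\tfrac1n\#\{2\le l\le n:\ r_{1l}<\eps\}\le\delta\Big\}.
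\]
Since $\X\mapsto\nu^\X$ is continuous, $m_\eps$ is measurable in $\X$. So is $v_\delta$, because the infimum defining it may be taken over rational $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tight}]
The upper bound of Lemma~\ref{L:compare} shows that (ii) implies (ii$'$). The lower bound with $\delta=1/(2j)$ gives $\PP[v_\delta]\le\sqrt{2\PP[\Theta_j]}$, and hence the converse.

Suppose that $\mathbf A$ is tight. The polynomials $\Theta_j$ and $\Psi_j(\X):=\E[1\wedge(r(x_0,x_1)/j)]$ are bounded by $1$ and decrease to $0$. By Dini's theorem they do so uniformly on compact sets. Thus $\PP[\Theta_j]$ and $\PP[\Psi_j]$ tend to $0$ uniformly in $\PP\in\mathbf A$. This is (ii$'$), and it gives (i) because $w_\X([j,\infty))\le\Psi_j(\X)$.

Conversely, assume (i) and (ii$'$). For $k=j^3$ and $C>0$, the set $K:=\{[R]:\|R\|_\infty\le C\}$ of spaces given by $k\times k$ matrices is compact by Lemma~\ref{L:finite}. It contains $\hat\X_k$ unless one of the $\binom k2$ sampled distances exceeds $C$. Since $\dG\le1$, Proposition~\ref{P:sample} and Jensen's inequality give
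\[
 \PP\big[\dG(\X,K)\big]\le3\sqrt{\PP[\Theta_j]}+\frac1j+\binom k2\,\PP\big[w_\X((C,\infty))\big].
\]
Choosing first $j$ and then $C$ makes this arbitrarily small, uniformly on $\mathbf A$. So for $\eps>0$ there are compact sets $K_n$ with $\PP[\dG(\X,K_n)]\le\eps4^{-n}$ for all $n\ge1$ and $\PP\in\mathbf A$. The set
\[
 L:=\bigcap_{n\ge1}\big\{\X:\ \dG(\X,K_n)\le2^{-n}\big\}
\]
is closed and totally bounded, hence compact. By Markov's inequality, $\PP(L)\ge1-\eps$ for all $\PP\in\mathbf A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:compact}]
The set $\Gamma$ is pre-compact if and only if the family of Dirac measures $\{\delta_\X:\X\in\Gamma\}$ is tight. Apply Theorem~\ref{T:tight}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:conv}]
(i) Polynomials are bounded and continuous, which gives one direction. Conversely, assume $\PP_n[\Phi]\to\PP[\Phi]$ for all polynomials. For bounded $1$-Lipschitz $f$, \eqref{e:bern} and Jensen's inequality yield
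\[
 \limsup_{n\to\infty}\big|\PP_n[f]-\PP[f]\big|\le6\sqrt{\PP[\Theta_j]}+2/j ,
\]
which tends to $0$ as $j\to\infty$. Convergence on such $f$ implies weak convergence \cite[Theorem~11.3.3]{Dud02}.

(ii) By assumption $\PP_n[\Phi]$ converges for every polynomial. In particular,
\[
 \theta_j:=\lim_{n\to\infty}\PP_n[\Theta_j]=\int\Big(1\wedge\min_{2\le l\le j+1}r_{1l}\Big)\,\dd\nu ,
\]
and the condition on $\nu$ says that $\theta_j\to0$. If $\PP_n\Rightarrow\PP$, then $\theta_j=\PP[\Theta_j]\to0$.

Conversely, suppose $\theta_j\to0$. Given $\eps>0$, there is a $j$ with $\PP_n[\Theta_j]<\eps$ for all but finitely many $n$. Since $\Theta_j\downarrow0$, a larger $j$ works for all $n$. The laws $\PP_n[w_\X]$ converge and are therefore tight. By Theorem~\ref{T:tight} and Prohorov's theorem, $(\PP_n)$ has a limit point $\PP$. Then $\PP_n[\Phi]\to\PP[\Phi]$ for all polynomials, and $\PP_n\Rightarrow\PP$ by (i).
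\end{proof}

\end{document}
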